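\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{An elementary proof of Langley's theorem on non-real zeros in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be real meromorphic in the unit disc, let $h$ be $f$ or $1/f$, and let $k \geq 2$. Langley proved that
$\log^+\log^+ M(r,h) = o((1-r)^{-4})$ if $h$ has finitely many poles and both $h$ and $f^{(k)}$ have finitely many non-real zeros.
We give a short proof from textbook complex analysis, which also improves the bound to $O((1-r)^{-2})$.\\
Keywords: non-real zeros, logarithmic derivative, normal family.
MSC 2020: 30D35, 30D45.
\end{abstract}

\section{Introduction}

Wiman's conjecture, now a theorem \cite{BEL,LeO,SS}, states that a real entire function $f$ for which $ff''$ has no non-real zeros is a locally uniform limit of real polynomials whose zeros are all real. The contribution of Levin and Ostrovskii \cite{LeO} was the bound $\log^+\log^+ M(r,f) = O(r \log r)$ for the maximum modulus of such a function. Higher derivatives are treated in \cite{BEpolya,La05}.

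Langley \cite[Theorem 1.1]{La24} found a counterpart of this bound for the unit disc $\Delta = D(0,1)$, where $D(a,t)$ denotes the open disc of centre $a$ and radius $t$. His result is the following theorem with $o((1-r)^{-4})$ in place of $O((1-r)^{-2})$. A meromorphic function on $\Delta$ is called real if its values on $(-1,1)$ lie in $\R \cup \{\infty\}$, and $T(r,f)$ is the Nevanlinna characteristic.

\begin{thm}
\label{thm1}
Let $k \geq 2$, and let $f$ be a real meromorphic function on $\Delta$ whose $k$th derivative has only finitely many non-real zeros. Let $h$ be one of $f$ and $1/f$, and suppose that $h$ has only finitely many poles and finitely many non-real zeros. Then, as $r \to 1-$,
\begin{equation}
\label{main}
T(r,f) \leq \log^+ M(r,h) + O(1) \leq \exp\left( O\left( (1-r)^{-2} \right) \right).
\end{equation}
\end{thm}

The first inequality holds because $T(r,f) = T(r,h) + O(1)$ and $h$ has finitely many poles, so only the second needs proof.

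The argument in \cite{La24} carries Tsuji's characteristic, with its first fundamental theorem and lemma of the logarithmic derivative, over to a half-disc. It then applies the Tumura-Clunie method, Frank's auxiliary functions, the Levin-Ostrovskii factorisation and Wiman-Valiron theory for the disc. Of these tools we keep only the factorisation, and only with a finite product.

Our proof has three steps. A rescaling argument gives a first order differential inequality for $f'/f$ where $ff^{(k)} \neq 0$. Harnack's inequality turns this into a pointwise bound off the real axis. The maximum principle on a square then carries the bound across the axis. Apart from textbook results, chiefly the theorems of Marty, Hurwitz, Hadamard, Harnack and Koebe, everything used is proved below. The separate ingredients have precedents, which are identified where they occur. In particular, Langley \cite{La09} has used normal families, alongside the Tsuji characteristic, to obtain bounds away from the real axis for the problem in the plane.

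We do not know the best exponent in (\ref{main}). The function
$$
f(z) = \exp\left( 3 \exp \frac{1+z}{1-z} \right),
$$
for which $ff''$ has no zeros in $\Delta$ \cite[Section 1]{La24}, shows that $O((1-r)^{-2})$ cannot be replaced by $o((1-r)^{-1})$.

Throughout, $z = x+iy$ with $x, y$ real, $\Delta^+ = \{ z \in \Delta : y > 0 \}$, and
$$
d(z) = \min \{ y, \, 1-|z| \}
$$
is the distance from $z \in \Delta^+$ to $\partial \Delta^+$. A function is analytic on a closed disc if it is analytic on a neighbourhood of that disc.

\section{An inequality for the logarithmic derivative}

The hypothesis on $f^{(k)}$ is used only through the following statement.

\begin{prop}
\label{prop1}
For each $k \geq 2$ there is a constant $K > 0$ with the following property. If $f$ is analytic and $ff^{(k)}$ has no zeros in $D(a,t)$, then $L = f'/f$ satisfies
$$
|L'(a)| \leq |L(a)|^2 + \frac{K}{t^2} .
$$
\end{prop}

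This is a reformulation of Schwick's theorem \cite[Theorem 5.1]{Schwick} that these logarithmic derivatives form a normal family (see also \cite{BL}). It contains the theorem of Hayman \cite{Hay59} and Clunie \cite{Clunie} that $f'/f$ is constant when $f$ is entire and $ff^{(k)}$ has no zeros. Neither theorem is assumed here: Section \ref{propproof} gives a direct proof, without Nevanlinna theory.

\section{A finite Levin-Ostrovskii factorisation}

On a compact disc the construction of \cite{LeO} (compare \cite[Lemma 4]{BEpolya}) produces a rational function, whose bounds do not depend on the number of zeros.

\begin{lem}
\label{lemfactor}
Let $g$ be a real function, analytic on $\Delta$ and without non-real zeros, and let $0 < s < 1$. Then $g'/g = P\psi$, where $P$ is analytic on $|z| \leq s$ and $\psi$ is a rational function with
\begin{equation}
\label{psiest}
\frac{|y|}4 \leq |\psi(z)| \leq \frac1{|y|} \quad \hbox{for $z \in \Delta \setminus \R$.}
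\end{equation}
\end{lem}
\textit{Proof.} Let $a_1 < \ldots < a_n$ be the distinct zeros of $g$ in $[-s,s]$. If there are none, take $\psi = 1$. Otherwise use Rolle's theorem to choose zeros $b_j \in (a_j, a_{j+1})$ of $g'$, and put
$$
\psi(z) = \frac{(z-b_1) \cdots (z-b_{n-1})}{(z-a_1) \cdots (z-a_n)} = \sum_{j=1}^n \frac{c_j}{z-a_j} .
$$
The poles of $g'/g$ are simple, so $P = g'/(g\psi)$ is analytic on $|z| \leq s$. The $c_j$ are positive because the $a_j$ and $b_j$ interlace, and their sum is $1$ because $z\psi(z) \to 1$ as $z \to \infty$. Hence, for $z \in \Delta \setminus \R$,
$$
\frac{|y|}4 \leq \sum_{j=1}^n \frac{c_j |y|}{|z-a_j|^2} = |{\rm Im} \, \psi(z)| \leq |\psi(z)| \leq \frac1{|y|} .
$$
\hfill$\Box$

\section{Three growth estimates}

The first estimate uses the argument by which Bergweiler and Eremenko \cite[Section 2]{BE12} reprove a theorem of Clunie and Hayman \cite{CH} on entire functions with bounded spherical derivative; see also \cite{BaE}.

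\begin{lem}
\label{lemharnack}
Let $A, \lambda > 0$, and let $G$ be analytic with $|G'| \leq A(|G|^2 + \lambda^2)$ on the disc $|\zeta| \leq t$. If $|G| \leq \lambda$ at some point of this disc, then $|G(0)| \leq \lambda e^{4A\lambda t}$.
\end{lem}
\textit{Proof.} Assume that $|G(0)| > \lambda$, and let $b$ be a point of least modulus with $|G(b)| = \lambda$. Then $v = \log |G/\lambda|$ is positive and harmonic on $D(0,|b|)$, and $v(b) = 0$. By Harnack's inequality,
$$
\frac{v(0)}{1+\tau} \leq \frac{v(\tau b) - v(b)}{1-\tau} \quad \hbox{for $0 < \tau < 1$.}
$$
Letting $\tau \to 1-$ gives $v(0)/2 \leq |b \, G'(b)/G(b)| \leq 2A\lambda t$.
\hfill$\Box$
\vspace{.1in}

The second transfers this to the half-disc. It is an analogue of Hayman's growth estimate for normal analytic functions \cite{Hay55}.

\begin{lem}
\label{lemhalfdisc}
Let $L$ be analytic with $|L'| \leq A(|L|^2 + d^{-2})$ on $\Delta^+$, where $A > 0$. Then there is a constant $C$ such that
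$$
\log^+ |L(z)| \leq \frac{C}{y(1-|z|)} \quad \hbox{for $z \in \Delta^+$.}
$$
\end{lem}
\textit{Proof.} Fix $z \in \Delta^+$, and map $\Delta$ conformally onto $\Delta^+$ by a function $\phi$ with $\phi(0) = z$ and $\phi(t) = i/2$, where $0 \leq t < 1$. Put $N = 1/(1-t^2)$. The conformal map $w = -z-1/z$ of $\Delta^+$ onto the upper half-plane sends $i/2$ to $3i/2$. Thus $t = |w-3i/2|/|w+3i/2|$ and
\begin{equation}
\label{Nest}
N = \frac{|w+3i/2|^2}{6 \, {\rm Im} \, w} = \frac{|z^2+1-3iz/2|^2}{6y(1-|z|^2)} \leq \frac{3}{y(1-|z|)} .
\end{equation}
The Koebe estimates for a univalent function \cite[Section 1.3]{Pom} give
$$
d(\phi(\zeta)) \leq (1-|\zeta|^2) |\phi'(\zeta)| \leq 4 d(\phi(\zeta)), \quad
(1-|\zeta|^2) \left| \frac{\phi''(\zeta)}{\phi'(\zeta)} \right| \leq 6 .
$$
Set $G = (L \circ \phi) \phi'$, so that $G' = (L' \circ \phi)(\phi')^2 + G\phi''/\phi'$. On $|\zeta| \leq t$ we obtain
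$$
|G'| \leq A(|G|^2 + 16N^2) + 6N|G| \leq (16A+3)(|G|^2 + N^2) .
$$
Also $|G(t)| \leq 2N|L(i/2)|$, since $d(i/2) = 1/2$. Lemma \ref{lemharnack} therefore applies with $\lambda = (1+2|L(i/2)|)N$, and shows that
$$
d(z)|L(z)| \leq |G(0)| \leq \lambda e^{4(16A+3)\lambda} .
$$
Now take logarithms, and use (\ref{Nest}) and $d(z) \geq y(1-|z|)$.
\hfill$\Box$
\vspace{.1in}

The third is an easy quantitative case of Levinson's $\log\log$ theorem \cite{Levinson}, proved by the classical Phragm\'en-Lindel\"of device of an auxiliary factor.

\begin{lem}
\label{lemsquare}
Let $M > 0$, and let $F$ be analytic on $|z| \leq s$, with $\log |F(z)| \leq M/|y|$ at the non-real points of this disc. Then
$$
\log |F(z)| \leq \frac{4M}{s-|z|} \quad \hbox{for $|z| < s$.}
$$
\end{lem}
\textit{Proof.} Let $Q$ be the open square $|x|+|y| < s$. Outside $Q$ we have $|y| \geq s-|z|$, and there is nothing to prove. On $\overline{Q} \setminus \{ \pm s \}$ both terms of
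$$
p(z) = \frac1{s-z} + \frac1{s+z}
$$
have positive real part, and so
$$
{\rm Re} \, p(z) \geq \frac{s-|x|}{(s-|x|)^2 + y^2} \geq \frac1{2(s-|x|)} .
$$
The right-hand side equals $1/(2|y|)$ on $\partial Q \setminus \{ \pm s \}$ and tends to $+\infty$ as $z \to \pm s$. Hence $|Fe^{-2Mp}|$ is at most $1$ on $\partial Q \setminus \{ \pm s \}$, and tends to $0$ as $z \to \pm s$ in $Q$. The maximum principle gives $\log |F| \leq 2M|p| \leq 4M/(s-|z|)$ in $Q$.
\hfill$\Box$

\section{Proof of Theorem \ref{thm1}}

In this section $C$ denotes positive constants which depend only on $f$, $h$ and $k$, and which may change from one occurrence to the next.

The non-real zeros and poles of $h$ occur in conjugate pairs. We may therefore write $h = Rg$, where $R$ is a real rational function whose finite zeros and poles all lie in $\Delta$, and $g$ is real, analytic on $\Delta$ and without non-real zeros. Since $R$ is bounded near the unit circle, it is enough to estimate $M(r,g)$. The function
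$$
L = \frac{g'}g = \pm \frac{f'}f - \frac{R'}R
$$
is analytic on $\Delta^+$.

The zeros and poles of $f$, $f^{(k)}$ and $R$ in $\Delta^+$ form a finite set. Hence there is $\delta > 0$ such that $D(z,d(z))$ contains none of them whenever $z \in \Delta^+$ and $d(z) < \delta$. At such points $z$, Proposition \ref{prop1} and the partial fraction expansion of $R'/R$ give
$$
\left| \left( \frac{f'}f \right)' \right| \leq \left| \frac{f'}f \right|^2 + \frac{K}{d^2}, \quad
\left| \frac{R'}R \right| \leq \frac{C}{d}, \quad
\left| \left( \frac{R'}R \right)' \right| \leq \frac{C}{d^2},
$$
so that $|L'| \leq C(|L|^2 + d^{-2})$. The same inequality holds on the compact set where $d \geq \delta$, because $L'$ is bounded there. By Lemma \ref{lemhalfdisc} and symmetry,
\begin{equation}
\label{Lest}
\log^+ |L(z)| \leq \frac{C}{|y|(1-|z|)} \quad \hbox{for $z \in \Delta \setminus \R$.}
\end{equation}

Now let $1/2 \leq r < 1$ and $\eta = (1-r)/3$. Write $L = P\psi$ as in Lemma \ref{lemfactor}, with $s = r+2\eta$. For non-real $z$ with $|z| \leq r+2\eta$, it follows from (\ref{psiest}) and (\ref{Lest}) that
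$$
\log |P(z)| \leq \frac{C}{\eta |y|} + \log \frac4{|y|} \leq \frac{C}{\eta |y|} .
$$
Lemma \ref{lemsquare} gives $\log |P| \leq C/\eta^2$ on $|z| \leq r+\eta$. Using (\ref{psiest}) again, we get
$$
|L(z)| \leq \frac{e^{C/\eta^2}}{|y|} \quad \hbox{for $|z| \leq r+\eta$, $y \neq 0$.}
$$
For such $z$ with $y > 0$, integrate $L$ along the segment from $i/2$ to $z$. This segment lies in the same disc and has length less than $2$, and its points have imaginary part at least $y/2$. Thus
$$
\log |g(z)| \leq \log |g(i/2)| + \frac{4e^{C/\eta^2}}{|y|} \leq \frac{e^{C/\eta^2}}{|y|} ,
$$
and by symmetry this holds also for $y < 0$. Applying Lemma \ref{lemsquare} to $g$, with $s = r+\eta$, we conclude that
$$
\log M(r,g) \leq \frac{4e^{C/\eta^2}}{\eta} \leq \exp \left( \frac{C}{(1-r)^2} \right) .
$$
This proves (\ref{main}).
\hfill$\Box$

\section{Proof of Proposition \ref{prop1}}
\label{propproof}

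Rescaling will reduce the proposition to a fact about one explicit equation. The zeros of solutions of such equations have been studied in much greater generality (see \cite{Bank} and its references), but for our purpose the method of Frobenius is enough.

\begin{lem}
\label{lemode}
If $k \geq 2$, then every entire solution of $u^{(k)} = e^z u$ has a zero.
\end{lem}
\textit{Proof.} The function
$$
U(z,\sigma) = e^{\sigma z} \left( 1 + \sum_{n=1}^\infty \frac{e^{nz}}{((\sigma+1) \cdots (\sigma+n))^k} \right)
$$
is analytic for $z \in \C$ and $|\sigma| < 1$, and satisfies
$$
\frac{\partial^k U}{\partial z^k} - e^z U = \sigma^k e^{\sigma z}, \quad
U(z+2\pi i m, \sigma) = e^{2\pi i m \sigma} U(z,\sigma) \quad (m \in \mathbb Z).
$$
Differentiate these identities $j$ times with respect to $\sigma$ at $\sigma = 0$, where $0 \leq j \leq k-1$. The first shows that $u_j(z) = (\partial^j U/\partial \sigma^j)(z,0)$ solves the equation. The second shows that $(2\pi i m)^{-j} u_j(z+2\pi i m) \to u_0(z)$ locally uniformly as $m \to \infty$. So if $u = c_0u_0 + \ldots + c_l u_l$, with $l \leq k-1$ and $c_l \neq 0$, then
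\begin{equation}
\label{translate}
(2\pi i m)^{-l} u(z+2\pi i m) \to c_l u_0(z)
\end{equation}
locally uniformly. Here $u_0(z) = \Phi(e^z)$, where
$$
\Phi(w) = \sum_{n=0}^\infty \frac{w^n}{(n!)^k}, \quad
|\Phi(w)| \leq \left( \sum_{n=0}^\infty \frac{|w|^{n/k}}{n!} \right)^k = \exp \left( k|w|^{1/k} \right) .
$$
Since $u_0 \not\equiv 0$, (\ref{translate}) shows that $u_0, \ldots, u_{k-1}$ are linearly independent. Hence every solution $u \not\equiv 0$ is of the above form.

The entire function $\Phi$ is non-constant and has order at most $1/k < 1$, so it has a zero by Hadamard's theorem. As $\Phi(0) = 1$, it follows that $u_0$ has a zero. By (\ref{translate}) and Hurwitz's theorem, so has $u$.
\hfill$\Box$
\vspace{.1in}

We now prove the proposition, using a variant of the rescaling method of Zalcman and Pang \cite{PZ,Zalcman}. By considering $f(a+t'z)$ and letting $t' \to t-$, we may assume that $a = 0$, $t = 1$ and $f$ is analytic with $ff^{(k)} \neq 0$ on $|z| \leq 1$. Suppose that no constant $K$ exists. Then there are such functions $f_n$ for which
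$$
q_n = |L_n'| - |L_n|^2, \quad L_n = f_n'/f_n,
$$
satisfies $0 < q_n(0) \to +\infty$. Let $z_n$ maximise $(1-|z|)^2 q_n(z)$ on $|z| \leq 1$, and put
$$
\rho_n = q_n(z_n)^{-1/2}, \quad R_n = \frac{1-|z_n|}{\rho_n} \geq q_n(0)^{1/2}, \quad
G_n(\zeta) = \rho_n L_n(z_n + \rho_n \zeta) .
$$
Then $R_n \to +\infty$, and the choice of $z_n$ gives
\begin{equation}
\label{Gn}
|G_n'(\zeta)| \leq |G_n(\zeta)|^2 + (1-|\zeta|/R_n)^{-2} \quad \hbox{for $|\zeta| < R_n$,}
\end{equation}
with equality at $\zeta = 0$.

By Marty's theorem we may pass to a subsequence along which $G_n$ converges locally uniformly on $\C$, either to an entire function $G$ or to $\infty$. The second case would give $(1/G_n)'(0) \to 0$, which is impossible because $|G_n'(0)| > |G_n(0)|^2$. So $G_n \to G$, and (\ref{Gn}) gives $|G'| \leq |G|^2 + 1$, with equality at $0$. In particular $G$ is non-constant. Lemma \ref{lemharnack}, applied on the closed disc of centre $\zeta$ and radius $|\zeta|$ with $A = 1$ and $\lambda = 1+|G(0)|$, shows that $|G(\zeta)| \leq \lambda e^{4\lambda |\zeta|}$. Thus $G$ is of exponential type.

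Integration gives
$$
\frac{f_n(z_n + \rho_n \zeta)}{f_n(z_n)} \to u(\zeta) = \exp \int_0^\zeta G(w) \, dw
$$
locally uniformly on $\C$. By Hurwitz's theorem, $u^{(k)}$ either has no zeros or vanishes identically. Moreover $u^{(k)}/u$ is a polynomial in $G$ and its derivatives, and so is of exponential type. Hadamard's theorem now gives $\alpha, \beta \in \C$ with
$$
u^{(k)}(\zeta) = \beta e^{\alpha \zeta} u(\zeta) .
$$

If $\alpha\beta = 0$, this equation has constant coefficients, so $u$ is of exponential type. Since $u$ has no zeros, $G = u'/u$ is then constant, which has been excluded. If $\alpha\beta \neq 0$, choose $\gamma$ with $\beta e^\gamma = \alpha^k$. Then $u((z+\gamma)/\alpha)$ is a zero-free solution of the equation in Lemma \ref{lemode}. This contradiction completes the proof.
\hfill$\Box$

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Bank} S.B. Bank, On the frequency of complex zeros of solutions of certain differential equations, Kodai Math. J. 15 (1992), 165--184.

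\bibitem{BaE} M. Barrett and A. Eremenko, Generalization of a theorem of Clunie and Hayman, Proc. Amer. Math. Soc. 140 (2012), 1397--1402.

\bibitem{BEpolya} W. Bergweiler and A. Eremenko, Proof of a conjecture of P\'olya on the zeros of successive derivatives of real entire functions, Acta Math. 197 (2006), 145--166.

\bibitem{BE12} W. Bergweiler and A. Eremenko, A property of the derivative of an entire function, Ann. Acad. Sci. Fenn. Math. 37 (2012), 301--307.

\bibitem{BEL} W. Bergweiler, A. Eremenko and J.K. Langley, Real entire functions of infinite order and a conjecture of Wiman, Geom. Funct. Anal. 13 (2003), 975--991.

\bibitem{BL} W. Bergweiler and J.K. Langley, Nonvanishing derivatives and normal families, J. Analyse Math. 91 (2003), 353--367.

\bibitem{Clunie} J. Clunie, On integral and meromorphic functions, J. London Math. Soc. 37 (1962), 17--27.

\bibitem{CH} J. Clunie and W.K. Hayman, The spherical derivative of integral and meromorphic functions, Comment. Math. Helv. 40 (1966), 117--148.

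\bibitem{Hay55} W.K. Hayman, Uniformly normal families, in: Lectures on functions of a complex variable, University of Michigan Press, Ann Arbor, 1955, 199--212.

\bibitem{Hay59} W.K. Hayman, Picard values of meromorphic functions and their derivatives, Ann. of Math. (2) 70 (1959), 9--42.

\bibitem{La05} J.K. Langley, Non-real zeros of higher derivatives of real entire functions of infinite order, J. Analyse Math. 97 (2005), 357--396.

\bibitem{La09} J.K. Langley, Non-real zeros of derivatives of real meromorphic functions, arXiv:0903.2328 (2009).

\bibitem{La24} J.K. Langley, Non-real zeros of derivatives in the unit disc, arXiv:2403.19403 (2024).

\bibitem{LeO} B.Ja. Levin and I.V. Ostrovskii, The dependence of the growth of an entire function on the distribution of zeros of its derivatives, Sibirsk. Mat. Zh. 1 (1960), 427--455.

\bibitem{Levinson} N. Levinson, Gap and density theorems, Amer. Math. Soc. Colloq. Publ. 26, New York, 1940.

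\bibitem{PZ} X. Pang and L. Zalcman, Normal families and shared values, Bull. London Math. Soc. 32 (2000), 325--331.

\bibitem{Pom} Ch. Pommerenke, Boundary behaviour of conformal maps, Springer, Berlin, 1992.

\bibitem{Schwick} W. Schwick, Normality criteria for families of meromorphic functions, J. Analyse Math. 52 (1989), 241--289.

\bibitem{SS} T. Sheil-Small, On the zeros of the derivatives of real entire functions and Wiman's conjecture, Ann. of Math. (2) 129 (1989), 179--193.

\bibitem{Zalcman} L. Zalcman, A heuristic principle in complex function theory, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}
}

\end{document}
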